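\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\tq{\widetilde q}
\def\tf{\widetilde f}
\def\dist{\operatorname{dist}}

\begin{document}

\begin{frontmatter}

\title{Global hypoellipticity and the exact loss of regularity in time-periodic Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
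Let $L=D_t+c(t)P(x,D_x)$ on $\T\times\R^n$, where $P$ is a self-adjoint, globally elliptic operator of order $m$ and $c$ is a complex-valued Gevrey function of order $\sigma$. For all $\rho\ge\sigma\ge1$ and $\mu\ge1/2$ we give necessary and sufficient conditions for $Lu\in\cS_{\sigma,\mu}$ to imply $u\in\cS_{\rho,\mu}$. This sharpens a theorem of de \'Avila Silva and Cappiello, which gives $\rho=\max\{\sigma,m\mu\}$ for $\sigma>1$. Below the index $m\mu$ the answer depends on an inequality of \L ojasiewicz type for $c$. Zeros of infinite order are allowed. When all zeros have finite order, we obtain a formula for the best index $\rho$.
\end{abstract}

\begin{keyword}
Gelfand-Shilov spaces \sep periodic equations \sep global hypoellipticity \sep loss of Gevrey regularity
\MSC[2020] 35H10 \sep 35B10 \sep 35B65 \sep 46F05
\end{keyword}

\end{frontmatter}

\section{Introduction}

The spaces $\cS^\mu_\mu(\R^n)$ of Gelfand and Shilov \cite{GS} measure at the same time the smoothness of a function and its decay at infinity. They can be described through the eigenfunctions of a globally elliptic operator, see \cite{GPR}. A version adapted to periodic evolution equations was introduced by de \'Avila Silva and Cappiello \cite{AC22}. For $\sigma\ge1$, $\mu\ge1/2$ and $\T=\R/2\pi\Z$, the space $\cS_{\sigma,\mu}$ consists of the smooth functions on $\T\times\R^n$ which satisfy, for some $C>0$ and all $\alpha,\beta,k$,
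\begin{equation*}
\sup_{\T\times\R^n}|x^\alpha\partial_x^\beta\partial_t^ku(t,x)|\le C^{|\alpha+\beta|+k+1}\,k!^{\sigma}(\alpha!\beta!)^{\mu}.
\end{equation*}
In these spaces they studied the operator
\begin{equation}\label{op}
L=D_t+c(t)P(x,D_x),\qquad D_t=-i\partial_t,
\end{equation}
where $P$ is globally elliptic of order $m$ with real eigenvalues $\lambda_j$, and $c=a+ib$ belongs to the Gevrey class $\cG^\sigma(\T)$. Their main result \cite[Theorem 3.11]{AC22} concerns the union $\bigcup_{\sigma>1}\cS_{\sigma,\mu}$. It says that $L$ is globally hypoelliptic there exactly when either $b\not\equiv0$ does not change sign, or $b\equiv0$ and the mean of $a$ satisfies a Diophantine condition. Criteria of this kind go back to Greenfield and Wallach \cite{GW} and Hounie \cite{Hou}; see also \cite{AGK}. The union is taken because the proof allows a loss of regularity in time:
\begin{equation}\label{oldloss}
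Lu\in\cS_{\sigma,\mu}\ \Longrightarrow\ u\in\cS_{\max\{\sigma,m\mu\},\mu}.
\end{equation}

The theory has since been extended to global solvability \cite{AC25}, to systems \cite{ACK25,ACK26}, to differential complexes \cite{ACKT}, and to first order operators treated by the Euclidean Fourier transform \cite{KT}. For time independent coefficients, hypoellipticity in a single space $\cS_{\sigma,\mu}$ is characterized in \cite{ACK25}. For time dependent coefficients, the results we know of allow a loss in $t$ and do not determine how much of it really occurs.

The goal of this paper is to determine it for every operator \eqref{op}. Put $s=m\mu$, and normalize the signs so that $\lambda_j\to+\infty$. Given $1\le\sigma\le\rho$, we characterize the coefficients $c\in\cG^\sigma(\T)$ for which $Lu\in\cS_{\sigma,\mu}$ implies $u\in\cS_{\rho,\mu}$. The answer is Theorem \ref{main}. In the principal case, where $\rho<s$, $b\le0$ and $b\not\equiv0$, the implication holds if and only if
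\begin{equation*}
|c(t)|^{\frac1{s-\rho}}\le C\left[\min\left\{|c(y)|^{\frac1{s-\sigma}},\Big(\frac{|c(y)|^2}{|c'(y)|}\Big)^{\frac1{s-1}}\right\}+\Big(\int_y^t|b|\Big)^{\frac1{s-1}}\right]
\end{equation*}
for all $y\le t$. If $c$ has only zeros of finite orders $p_i$, and $b$ vanishes there to orders $k_i$, it follows that the best index is
\begin{equation}\label{bestindex}
\rho=\max\Big\{\sigma,\ \max_i\Big(m\mu-(m\mu-1)\frac{p_i}{k_i+1}\Big)\Big\}.
\end{equation}
For real $c$ there is a dichotomy. If $c$ has no zeros, nothing is lost, and for $\sigma<m\mu$ the relevant Diophantine condition has a different exponent from that of \cite{AC22}. If $c$ has a zero, neither \eqref{oldloss} nor the Diophantine condition of \cite{AC22} can be improved.

Let us outline the techniques. As in \cite{AC22}, an eigenfunction expansion reduces $Lu=f$ to the equations $(D_t+\lambda_jc)u_j=f_j$. For sufficiency we approximate $u_j$ on short intervals by holomorphic functions. Where $\lambda_j|c|$ is large we use a truncated formal solution, a standard device of adiabatic theory, cf.\ \cite{Nen}. Necessity is the harder part, since $c$ may have flat or accumulating zeros. We show that hypoellipticity forces certain solutions of the transposed equation to have very small Fourier coefficients at low frequencies. Their positive and negative frequency parts then solve the equation separately, up to small errors, in the two half-planes. A rescaling argument shows that this is incompatible with a failure of the inequality above.

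The paper is organized as follows. Section \ref{sec-spaces} recalls the Fourier description of the spaces and contains the estimates we need for truncated Fourier series. In Section \ref{sec-gh} we state the main theorem. Sufficiency is proved in Subsection \ref{sec-suff} and necessity in Subsection \ref{sec-nec}. In Subsection \ref{sec-cor} we derive \eqref{bestindex}, describe the operators with no loss, and give examples.

We point out two consequences for $\sigma<m\mu$. First, \eqref{oldloss} is never optimal when $c$ is analytic and not real. Second, for $\sigma>1$ it can happen that $L$ is hypoelliptic in $\cS_{\sigma,\mu}$ while its adjoint is not, whereas the criterion of \cite{AC22} is invariant under taking adjoints. Orders of vanishing are known to matter in related problems, such as $C^\infty$ hypoellipticity on the torus \cite{AGKM} and non-isotropic Gevrey regularity for Grushin operators \cite{HHM}. We do not use those results.

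\section{The spaces $\cS_{\sigma,\mu}$ and $\cS'_{\sigma,\mu}$}\label{sec-spaces}

\subsection{Fourier expansions}

Throughout the paper $P=\sum_{|\alpha|+|\beta|\le m}c_{\alpha\beta}x^\beta D_x^\alpha$, $m\ge2$, is self-adjoint and
\[
p_m(x,\xi)=\sum_{|\alpha|+|\beta|=m}c_{\alpha\beta}x^\beta\xi^\alpha\ne0\quad\text{for }(x,\xi)\neq(0,0).
\]
In \cite{AC22} the operator is taken normal with real eigenvalues, which amounts to the same. The symbol $p_m$ is real and has constant sign. Replacing $(c,P)$ by $(-c,-P)$ if needed, we assume $p_m>0$. Then $L^2(\R^n)$ has an orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $\lambda_j\sim Cj^{m/2n}$, $C>0$, see \cite{Shu}. We fix $\mu\ge1/2$ and set
\begin{equation}\label{Lambda}
s=m\mu\ge1,\qquad \Lambda_j=\max\{1,\lambda_j\}^{1/s}\asymp j^{\frac1{2n\mu}}.
\end{equation}

Each element of the dual space $\cS'_{\sigma,\mu}$ has an expansion $u=\sum_ju_j(t)\varphi_j(x)$ with $u_j\in(\cG^\sigma)'(\T)$. We write $\widehat u_j(\tau)$, $\tau\in\Z$, for the Fourier coefficients of $u_j$, and we use the normalized measure in $L^2(\T)$. The following is proved in \cite[Section 2]{AC22} and \cite[Section 2]{ACK25}.

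\begin{proposition}\label{fourier}
Let $\sigma\ge1$. A series $\sum_ju_j\varphi_j$ belongs to $\cS_{\sigma,\mu}$ if and only if, for some $C,\epsilon>0$,
\begin{equation}\label{decay}
|\widehat u_j(\tau)|\le Ce^{-\epsilon(|\tau|^{1/\sigma}+\Lambda_j)}\quad\text{for all }\tau,j.
\end{equation}
Equivalently, $\|\partial_t^ku_j\|_\infty\le C^{k+1}k!^\sigma e^{-\epsilon\Lambda_j}$ for some $C,\epsilon>0$ and all $k,j$. The series belongs to $\cS'_{\sigma,\mu}$ if and only if $|\widehat u_j(\tau)|\le C_\epsilon e^{\epsilon(|\tau|^{1/\sigma}+\Lambda_j)}$ for every $\epsilon>0$.
\end{proposition}

In particular, a sequence $\{u_j\}$ bounded in $L^2(\T)$ defines an element of $\cS'_{\sigma,\mu}$. If $\|u_j\|_{L^2}\not\to0$, this element belongs to no space $\cS_{\rho,\mu}$.

\subsection{Truncated Fourier series}

For $T\ge1$ and $f\in L^2(\T)$ let $f^T(z)=\sum_{|\tau|\le T}\widehat f(\tau)e^{i\tau z}$, $z\in\C$. Suppose that
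\begin{equation}\label{kappa}
|\widehat f(\tau)|\le C_0e^{-3\kappa|\tau|^{1/\sigma}},\qquad 0<\kappa\le1.
\end{equation}
Since $|\tau|T^{1/\sigma-1}\le|\tau|^{1/\sigma}$ for $|\tau|\le T$, termwise estimates give
\begin{equation}\label{trunc}
\begin{gathered}
\|f-f^T\|_{C^1(\T)}\le Ce^{-2\kappa T^{1/\sigma}},\\
|\partial^kf^T(z)|\le C'_k\quad\text{for }|\Im z|\le\kappa T^{1/\sigma-1},\ k\ge0,
\end{gathered}
\end{equation}
with constants depending only on $C_0,\kappa,\sigma$ and $k$.

Fix $c\in\cG^\sigma(\T)$ and $\kappa$ such that $c$ satisfies \eqref{kappa}. Let $\DD(\xi,r)\subset\C$ be the closed disc with center $\xi$ and radius $r$. Once $\lambda>0$ and $T$ have been chosen, we write
\[
q=\lambda c,\qquad\tq=\lambda c^T,\qquad M(\xi,r)=\max_{\DD(\xi,r)}|\tq|.
\]
The next lemma says that on small discs $\tq$ behaves like a polynomial of bounded degree, whatever the zeros of $c$ are.

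\begin{lemma}\label{doubling}
Let $c\not\equiv0$. There are $C_*,\gamma,N_0>0$ such that the following statements hold whenever $N\ge N_0$, $0<\lambda\le N^s$, $T\ge N^\sigma$, $\xi\in\R$ and $0<4r\le\kappa T^{1/\sigma-1}$.
\begin{itemize}
\item[i)] $M(\xi,4r)\le C_*(1+M(\xi,r))$.
\item[ii)] $M(\xi,r)\le C_*(1+\max_{[\xi-r,\xi]}|\tq|)$.
\item[iii)] If $M(\xi,r)\ge1$, then $|\tq|\ge\gamma M(\xi,r)$ on an annulus $\big||z-\xi|-r'\big|\le\gamma r$ contained in $\{r/2\le|z-\xi|\le r\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find a fixed integer $k$ such that $\lambda r^k\le C(1+M(\xi,r))$. If $\sigma>1$, then $r\le N^{1-\sigma}$, and any $k\ge s/(\sigma-1)$ works. If $\sigma=1$, then $c$ is analytic, so $\sum_{l<k}|c^{(l)}|$ has a positive minimum for some $k$. The same holds for $c^T$, uniformly for large $T$, and Cauchy's inequalities give $\lambda r^k\le CM(\xi,r)$.

By \eqref{trunc}, on $\DD(\xi,4r)$ the function $\tq$ differs by at most $C\lambda r^k$ from its Taylor polynomial of degree $k-1$ at $\xi$. The maximum modulus of that polynomial on $\DD(\xi,4r)$ is at most $4^k$ times its maximum modulus on $\DD(\xi,r)$. This proves i).

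For ii) and iii) we may assume $M(\xi,r)\ge1$. By i), the function $F(z)=\tq(\xi+rz)/M(\xi,r)$ belongs to the family of holomorphic functions on $|z|<4$ which are bounded by a fixed constant and satisfy $\max_{|z|\le1}|F|=1$. This family is compact and does not contain $0$. Each member has positive maximum modulus on $[-1,0]$ and has no zeros on some closed annulus in $1/2<|z|<1$. The corresponding lower bounds persist in a neighborhood of that member, so a finite covering gives uniform constants.
\end{proof}

We shall also use the following observation. Let $T$ be an integer, and let $\Pi_\pm$ be the projection onto the frequencies $\pm\tau>T$. In the commutator $[\tq,\Pi_\pm]W$, a term $\widehat q(k)\widehat W(\tau)e^{i(k+\tau)z}$ survives only if exactly one of $\pm\tau$ and $\pm(k+\tau)$ exceeds $T$. As $|k|\le T$, both then lie in $(0,2T]$. Hence, for $W\in L^2(\T)$,
\begin{equation}\label{comm}
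\big|[\tq,\Pi_\pm]W(z)\big|\le C\lambda T\max_{|\tau|\le2T}|\widehat W(\tau)|\qquad\text{for }\pm\Im z\ge0.
\end{equation}

\section{Global hypoellipticity}\label{sec-gh}

Let $L$ be the operator \eqref{op}, with $c=a+ib\in\cG^\sigma(\T)$, $a,b$ real and $\sigma\ge1$. We denote by $c_0=a_0+ib_0$ the mean of $c$, and we regard functions on $\T$ as periodic functions on $\R$.

\begin{definition}
Let $\rho\ge\sigma$. We call $L$ \emph{$(\sigma,\rho)$-globally hypoelliptic}, or $(\sigma,\rho)$-GH, if
\[
u\in\cS'_{\sigma,\mu},\quad Lu\in\cS_{\sigma,\mu}\quad\Longrightarrow\quad u\in\cS_{\rho,\mu}.
\]
\end{definition}

Two conditions enter the characterization. For $r\ge1$, we say that $a_0$ satisfies $(\mathrm D_r)$ if, for every $\epsilon>0$,
\[
\dist(a_0\lambda_j,\Z)\ge\exp(-\epsilon\lambda_j^{1/r})\quad\text{for all large }j.
\]
By \eqref{Lambda}, $(\mathrm D_s)$ is the Diophantine condition of \cite{AC22}.

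Next let $\sigma\le\rho<s$, and suppose that $b$ does not change sign. Put
\[
B(y,t)=\Big|\int_y^tb\,\Big|,\qquad
\omega(y)=\min\left\{|c(y)|^{\frac1{s-\sigma}},\Big(\frac{|c(y)|^2}{|c'(y)|}\Big)^{\frac1{s-1}}\right\},
\]
where the second entry is $+\infty$ if $c'(y)=0$. When $b\le0$, we call a pair $(y,t)\in\R^2$ \emph{admissible} if $y\le t$. When $b\ge0$ and $b\not\equiv0$, we call it admissible if $y\ge t$. The second condition is that, for some $C_\star>0$,
\begin{equation}\label{star}
|c(t)|^{\frac1{s-\rho}}\le C_\star\Big(\omega(y)+B(y,t)^{\frac1{s-1}}\Big)\quad\text{for all admissible }(y,t).
\end{equation}

\begin{theorem}\label{main}
Let $\mu\ge1/2$, $s=m\mu$, $1\le\sigma\le\rho$ and $c\in\cG^\sigma(\T)$. Then $L$ is $(\sigma,\rho)$-globally hypoelliptic precisely in the following cases:
\begin{itemize}
\item[a)] $b\not\equiv0$, $b$ does not change sign, and either $\rho\ge s$, or $\rho<s$ and \eqref{star} holds;
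\item[b)] $b\equiv0$, $a$ has no zeros, and $a_0$ satisfies $(\mathrm D_{\min\{\sigma,s\}})$;
\item[c)] $b\equiv0$, $a$ has a zero, $\rho\ge s$, and $a_0$ satisfies $(\mathrm D_s)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\sigma\ge s$ the three cases reduce to the two conditions of \cite[Theorem 3.11]{AC22}. For $\sigma>1$ and $\rho\ge s$, the sufficiency of a) and c) is the implication \eqref{oldloss} proved there.
\end{remark}

The theorem will be assembled at the end of Subsection \ref{sec-nec} from Theorems \ref{suff} and \ref{nec} and Propositions \ref{nozeros}, \ref{sign} and \ref{realzero}. We begin with some reductions.

The equation $Lu=f$ is equivalent to $L_ju_j=f_j$ for all $j$, where $L_j=D_t+\lambda_jc$. Multiplication by $\exp(i\lambda_j\int_0^t(c-c_0))\in\cG^\sigma(\T)$ conjugates $L_j$ to $D_t+\lambda_jc_0$. Hence $f_j\in\cG^\sigma(\T)$ implies $u_j\in\cG^\sigma(\T)$, and finitely many indices $j$ can always be disregarded. In particular we may assume $\lambda_j\ge1$. If $\lambda_jc_0\notin\Z$, then $L_j$ is invertible and
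\begin{equation}\label{green}
L_j^{-1}f(t)=\Gamma_j\int_{t-2\pi}^te^{-i\lambda_j\int_\xi^tc}f(\xi)\,d\xi,\qquad\Gamma_j=\frac{i}{1-e^{-2\pi i\lambda_jc_0}}.
\end{equation}

The reflection $t\mapsto-t$ replaces $c(t)$ by $-c(-t)$, and it preserves both hypoellipticity and conditions a)--c). So when $b$ does not change sign we may assume $b\le0$. We shall often work under the hypothesis
\begin{equation}\label{H}
\begin{gathered}
b\le0,\quad\text{and for every }\epsilon>0\text{ and all large }j,\\
\lambda_jc_0\notin\Z\quad\text{and}\quad|\Gamma_j|\le e^{\epsilon\Lambda_j}.
\end{gathered}
\end{equation}
It holds if $b\le0$ and $b\not\equiv0$, because then $\Gamma_j\to i$. It also holds if $b\equiv0$ and $a_0$ satisfies $(\mathrm D_s)$. Under \eqref{H} we have $c\not\equiv0$ and $|\Gamma_j|\ge1/2$, and the exponential under the integral in \eqref{green} has modulus at most $1$.

\subsection{Sufficient conditions}\label{sec-suff}

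\begin{theorem}\label{suff}
Assume \eqref{H}. Suppose that either $\rho\ge s$, or $\rho<s$, $b\not\equiv0$ and \eqref{star} holds. Then $L$ is $(\sigma,\rho)$-GH.
\end{theorem}

\begin{proof}
Let $u\in\cS'_{\sigma,\mu}$ and $Lu=f\in\cS_{\sigma,\mu}$. Decreasing $\kappa$, we may assume that $f$ satisfies \eqref{decay} with $\epsilon=3\kappa$. By \eqref{green} and \eqref{H},
\begin{equation}\label{sup}
\|u_j\|_\infty\le Ce^{-\kappa\Lambda_j}.
\end{equation}

\emph{Claim.} There are $\delta,C,N_1>0$ with the following property. For every $j$, every integer $N\ge\max\{\Lambda_j,N_1\}$ and every $t\in\R$, there is a holomorphic function $v$ on $\DD(t,2\delta N^{1-\rho})$ such that $|v|\le e^{CN}$ there and
\[
|u_j-v|\le Ce^{-\kappa N}\quad\text{on }[t,t+\delta N^{1-\rho}].
\]

Let us see that the Claim implies the theorem. Let $|\tau|\ge C_1N^\rho$, $h=\pi/|\tau|$ and $\Delta_hw(t)=w(t+h)-w(t)$. If $C_1$ is large, then $Nh\le\delta N^{1-\rho}$, and Cauchy's inequalities give
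\[
|\Delta_h^Nv(t)|\le h^N\max_{[t,t+Nh]}|v^{(N)}|\le\Big(\frac{\pi e^CN^\rho}{\delta|\tau|}\Big)^N\le e^{-N}.
\]
Thus $\|\Delta_h^Nu_j\|_\infty\le C2^Ne^{-\kappa N}$. The Fourier coefficient of $\Delta_h^Nu_j$ at $\tau$ is $(-2)^N\widehat u_j(\tau)$, so $|\widehat u_j(\tau)|\le Ce^{-\kappa N}$. By \eqref{sup}, this bound is also true for $N<\max\{\Lambda_j,N_1\}$. We may therefore take $N=\lfloor(|\tau|/C_1)^{1/\rho}\rfloor$. The geometric mean of the resulting bound and \eqref{sup} is \eqref{decay} with $\rho$ in place of $\sigma$.

To prove the Claim, set $\lambda=\lambda_j\le N^s$, $T=N^\sigma$, $\tf=f_j^T$ and $r=\kappa N^{1-\rho}/4$. By \eqref{trunc}, $q-\tq$ and $f_j-\tf$ are $O(e^{-\kappa N})$ on $\R$, and $|\tf|\le C$ for $|\Im z|\le\kappa N^{1-\sigma}$. All discs below lie in this strip. Two large constants $K'\ge K\ge4$, independent of $j,N,t$, will be fixed in the course of the proof.

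\emph{Step 1.} We show that
\begin{equation}\label{slow}
M(t,r)\le C\max\{|q(t)|,N^\rho\}.
\end{equation}
For $\rho\ge s$ this follows from $|\tq|\le C\lambda$. For $\rho<s$, taking $y=t$ in \eqref{star} gives $|c'/c|\le C|c|^{-(\rho-1)/(s-\rho)}$ wherever $c\neq0$. At points where $|q|\ge N^\rho$ we have $|c|\ge N^{\rho-s}$, and so $|q'/q|\le CN^{\rho-1}$. Hence $\log\max\{|q|,N^\rho\}$ has oscillation at most $C$ on $[t-r,t]$. Lemma \ref{doubling} ii) now gives \eqref{slow}.

\emph{Step 2: the case $|q(t)|\le K'N^\rho$.} Let $v$ be the entire solution of $(D+\tq)v=\tf$, $v(t)=u_j(t)$, where $D=-i\,d/dz$. By \eqref{slow} and Gronwall's inequality along rays, $|v|\le e^{CK'N}$ on $\DD(t,r)$. On $\R$ we have $(D+\tq)(u_j-v)=O(e^{-\kappa N})$ and $\Im\tq\le1$. Integrating forward from $t$ gives $u_j-v=O(e^{-\kappa N})$ on $[t,t+r]$. If $\rho\ge s$, we take $K'\ge\|c\|_\infty$, and this case covers every $t$.

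\emph{Step 3: the case $\rho<s$ and $|q(t)|>K'N^\rho$.} We require $K'\ge(2C_\star)^{s-\rho}K$. Then
\begin{equation}\label{elliptic}
y\le t,\ \ \lambda B(y,t)\le KN\ \Longrightarrow\ |q(y)|\ge KN^\sigma,\ \ |(1/q)'(y)|\le\frac1{KN}.
\end{equation}
Indeed, put $\theta=N^s/\lambda\ge1$ and recall that $s-\rho\le s-\sigma\le s-1$. If either conclusion failed, both $\omega(y)$ and $B(y,t)^{1/(s-1)}$ would be at most $(K\theta)^{1/(s-\rho)}/N$. But $|c(t)|^{1/(s-\rho)}>(K'\theta)^{1/(s-\rho)}/N$, contradicting \eqref{star}.

We have $\lambda\|c\|_\infty\ge K'N$ and $b_0\ne0$. So for $K'$ large there is $y_0\in[t-2\pi,t]$ with $\lambda B(y_0,t)=N$. For $\xi\in[y_0,t]$ set
\[
r_\xi=\frac{\kappa KN}{4|q(\xi)|}\le\frac\kappa4N^{1-\sigma}.
\]
Let $y$ decrease from $\xi$ to $\xi-r_\xi$. As long as $\lambda B(y,t)\le KN$, the bound on $(1/q)'$ gives $|q|\le2|q(\xi)|$ on $[y,\xi]$, and hence $\lambda B(y,t)\le N+KN/2<KN$. By continuity, $|q|\le2|q(\xi)|$ on all of $[\xi-r_\xi,\xi]$. Lemma \ref{doubling} ii) yields $M(\xi,r_\xi)\le C|q(\xi)|$.

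By this bound, \eqref{slow} and Cauchy's inequalities, there is $\delta_1\in(0,1/2)$, independent of $K$ and $K'$, such that
\[
|\tq|\ge\tfrac12|q(\xi)|\ \text{ on }\DD(\xi,\delta_1r_\xi),\qquad|\tq|\ge\tfrac12|q(t)|\ \text{ on }\DD(t,\delta_1r).
\]
On each of these discs, the product of the radius and $\min|\tq|$ is at least $\delta_1\kappa KN/8$. We fix $K$ so that this is at least $2eN$, and then we fix $K'$.

Let $Vw=-D(w/\tq)$, and define the meromorphic function
\[
v=\frac1{\tq}\sum_{k=0}^{N-1}V^k\tf,\qquad\text{so that}\qquad(D+\tq)v=\tf-V^N\tf.
\]
Shrink any of the above discs to half its radius in $N$ equal steps. Cauchy's inequality at each step gives $|V^k\tf|\le Ce^{-k}$, $0\le k\le N$, on the smaller disc. Hence $|v|\le C$ on the smaller discs, which cover $I=[y_0,t+\delta_1r/2]$. On $I$ we obtain $(D+q)(u_j-v)=O(e^{-\kappa N})$, and $|(u_j-v)(y_0)|\le C$. Since $b\le0$ and $\lambda B(y_0,t)=N$, integrating forward from $y_0$ gives
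\[
|u_j-v|\le Ce^{-N}+Ce^{-\kappa N}\quad\text{on }[t,t+\delta_1r/2].
\]
The Claim follows with $\delta=\delta_1\kappa/16$.
\end{proof}

Case b) reduces, by a change of the time variable, to the time independent situation of \cite{ACK25}.

\begin{proposition}\label{nozeros}
If $b\equiv0$, $a$ has no zeros and $a_0$ satisfies $(\mathrm D_{\min\{\sigma,s\}})$, then $L$ is $(\sigma,\sigma)$-GH.
\end{proposition}

\begin{proof}
The map $\theta(t)=a_0^{-1}\int_0^ta$ is a diffeomorphism of $\T$. By the classical stability properties of Gevrey classes, $\theta$, its inverse and $1/a$ are of class $\cG^\sigma$. Moreover, composition with $\theta$ or its inverse, and multiplication by $1/a$, preserve the derivative estimates in Proposition \ref{fourier}.

Let $Lu=f\in\cS_{\sigma,\mu}$. Write $u_j=U_j\circ\theta$ and $a_0f_j/a=F_j\circ\theta$. Then $\{F_j\}$ satisfies \eqref{decay}, and $(\tau+a_0\lambda_j)\widehat U_j(\tau)=\widehat F_j(\tau)$. If $|\tau+a_0\lambda_j|<1$, then $\lambda_j\le C(1+|\tau|)$, and so $\lambda_j^{1/\min\{\sigma,s\}}\le C(|\tau|^{1/\sigma}+\Lambda_j)$. Therefore, for every $\epsilon>0$, all large $j$ and all $\tau$,
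\[
|\tau+a_0\lambda_j|^{-1}\le e^{\epsilon(|\tau|^{1/\sigma}+\Lambda_j)}.
\]
Thus $\{U_j\}$ satisfies \eqref{decay}, and so does $\{u_j\}$.
\end{proof}

\subsection{Necessary conditions}\label{sec-nec}

\subsubsection{Change of sign and Diophantine conditions}

The following lemma turns smooth approximate solutions into singular solutions with data in $\cS_{\sigma,\mu}$. It needs no Gevrey cut-off functions, so it applies to $\sigma=1$ as well.

\begin{lemma}\label{quasi}
Suppose that, for some $\epsilon>0$ and infinitely many $j$, there is $E_j\in C^\infty(\T)$ with
\[
\|E_j\|_{L^2}=1,\qquad\|L_jE_j\|_{L^2}\le\exp\big(-\epsilon\lambda_j^{1/\min\{\sigma,s\}}\big).
\]
Then $L$ is not $(\sigma,\rho)$-GH for any $\rho$.
\end{lemma}

\begin{proof}
Let $T=2\lambda_j\|c\|_\infty+1$, and let $\Pi$ be the projection onto the frequencies $|\tau|>T$. On $\Pi L^2$ the inverse of $D_t$ has norm at most $1/T$. A Neumann series gives $w_j\in\Pi H^1(\T)$ with $\Pi L_jw_j=\Pi L_jE_j$ and $\|w_j\|_{L^2}\le2T^{-1}\|L_jE_j\|_{L^2}$. Put $u_j=E_j-w_j$ for these indices, and $u_j=0$ for the others. Then
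\[
L_ju_j=(1-\Pi)(L_jE_j-\lambda_jcw_j)
\]
is a trigonometric polynomial of degree at most $T$, with norm at most $2\|L_jE_j\|_{L^2}$. For $|\tau|\le T$ we have $|\tau|^{1/\sigma}+\Lambda_j\le C\lambda_j^{1/\min\{\sigma,s\}}$. Hence $u=\sum u_j\varphi_j\in\cS'_{\sigma,\mu}$ satisfies $Lu\in\cS_{\sigma,\mu}$, while $\|u_j\|_{L^2}\to1$ along a subsequence.
\end{proof}

We apply the lemma to the usual approximate solutions, cf.\ \cite{Hou,AGK,AC22}.

\begin{proposition}\label{sign}
If $L$ is $(\sigma,\rho)$-GH, then $b$ does not change sign. If in addition $b\equiv0$, then $a_0$ satisfies $(\mathrm D_{\min\{\sigma,s\}})$.
\end{proposition}

\begin{proof}
If $b$ changes sign, choose $t_1<t_2<t_1+2\pi$ with $b(t_1)>0>b(t_2)$. A primitive of $b$ attains its maximum over $[t_1,t_2]$ at an interior point $t_*$, and is strictly smaller at both endpoints. So there are $\epsilon>0$ and $\chi\in C_c^\infty(t_1,t_2)$, equal to $1$ near $t_*$, such that $\int_{t_*}^tb\le-2\epsilon$ on $\operatorname{supp}\chi'$. The periodic extension $E_j$ of $\chi(t)\exp(-i\lambda_j\int_{t_*}^tc)$ satisfies $\|E_j\|_{L^2}\ge C^{-1}\lambda_j^{-1/2}$ and $\|L_jE_j\|_{L^2}\le Ce^{-2\epsilon\lambda_j}$. After normalization, Lemma \ref{quasi} applies.

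If $b\equiv0$, choose $\tau_j\in\Z$ so that $\beta_j=\tau_j+a_0\lambda_j$ has modulus $\dist(a_0\lambda_j,\Z)$. Set
\begin{equation}\label{eigen}
E_j(t)=\exp\Big(i\tau_jt-i\lambda_j\int_0^t(a-a_0)\Big).
\end{equation}
Then $|E_j|=1$ and $L_jE_j=\beta_jE_j$. If $(\mathrm D_{\min\{\sigma,s\}})$ fails, Lemma \ref{quasi} applies again.
\end{proof}

\begin{proposition}\label{realzero}
Suppose that $b\equiv0$ and $a(y)=0$ for some $y$. If $L$ is $(\sigma,\rho)$-GH, then $a_0$ satisfies $(\mathrm D_s)$.
\end{proposition}

\begin{proof}
Suppose not. In view of Proposition \ref{sign}, we have $0<|\beta_j|\le e^{-\epsilon\Lambda_j}$ for some $\epsilon>0$ along a sequence of indices. We work along this sequence and write $\lambda,\beta,E$ for $\lambda_j,\beta_j$ and the function \eqref{eigen}. Let $T=\lceil\Lambda_j\rceil=O(\lambda)$. We first show that
\begin{equation}\label{gap0}
\max_{|\tau|\le2T}|\widehat E(\tau)|=O(\lambda^{-\infty}).
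\end{equation}
Otherwise there are $p$, infinitely many $j$ and integers $|\tau|\le2T$ with $|\widehat E(\tau)|\ge\lambda^{-p}$. Since $L_j$ is self-adjoint, $\|L_j^{-1}e^{i\tau t}\|_{L^2}\ge\lambda^{-p}/|\beta|$. Normalizing these solutions, we get $u_j$ of norm one such that $L_ju_j$ is a multiple of $e^{i\tau t}$ of modulus at most $\lambda^pe^{-\epsilon\Lambda_j}$. As $|\tau|\le4\Lambda_j$, this contradicts hypoellipticity.

By \eqref{trunc}, \eqref{comm} and \eqref{gap0}, $(L_j-\beta)\Pi_\pm E=[q,\Pi_\pm]E=O(\lambda^{-\infty})$ in $L^2$. Multiplication by $E$ conjugates $D_t$ to $L_j-\beta$. It follows that
\[
\Pi_\pm E=z_\pm E+O(\lambda^{-\infty})\ \text{ in }L^2,\qquad z_\pm=\|\Pi_\pm E\|^2_{L^2},\qquad z_++z_-\to1.
\]
Pass to a subsequence and fix a sign for which $z_\pm\ge1/3$. Put $F=z_\pm^{-1}e^{\mp iTt}\Pi_\pm E$. The difference $F-e^{\mp iTt}E$ is $O(\lambda^{-\infty})$ in $L^2$ and $O(\lambda^k)$ in each $H^k$. By interpolation it is $O(\lambda^{-\infty})$ in $C^2$.

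The function $F$ extends to a bounded holomorphic function on $\pm\Im z>0$. There the maximum principle gives $|F|\le1+O(\lambda^{-\infty})$ and $|F''|\le C\lambda^2$. Since $a(y)=0$, we have $F'(y)=i(\beta\mp T)F(y)+O(\lambda^{-\infty})$. Taylor's formula yields
\[
|F(y\pm i\lambda^{-3})|\ge1+(T-\tfrac12)\lambda^{-3}-O(\lambda^{-4}),
\]
which contradicts the bound on $|F|$.
\end{proof}

\subsubsection{Necessity of condition \eqref{star}}

\begin{theorem}\label{nec}
Assume \eqref{H} and $\sigma\le\rho<s$. If $L$ is $(\sigma,\rho)$-GH, then \eqref{star} holds.
\end{theorem}

\begin{proof}
Suppose that $L$ is $(\sigma,\rho)$-GH and that \eqref{star} fails.

\emph{Step 1: choice of the parameters.} There are $y_\nu\le t_\nu$, $\nu\in\N$, such that
\[
X_\nu:=|c(t_\nu)|^{\frac1{s-\rho}}>\nu^2Y_\nu,\qquad Y_\nu:=\omega(y_\nu)+B(y_\nu,t_\nu)^{\frac1{s-1}}.
\]
By periodicity we may assume $t_\nu<y_\nu+2\pi$. The sequence $X_\nu$ is bounded, so by \eqref{Lambda} we can choose $j_\nu\to\infty$ with $\Lambda_{j_\nu}\asymp\nu/X_\nu$. We pass to a subsequence on which $j_\nu$ is strictly increasing. From now on the index $\nu$ is omitted, limits refer to $\nu\to\infty$, and inequalities are meant for large $\nu$.

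Put $\lambda=\lambda_j$, $q=\lambda c$ and $N=\lceil\Lambda_j\rceil$. Then $\lambda\le N^s\le2^s\lambda$, $NX\to\infty$ and $NY\to0$. Consequently
\begin{equation}\label{target}
|q(t)|/N^\rho\to\infty,\qquad\lambda B(y,t)\le N,
\end{equation}
and
\begin{equation}\label{turning}
|q(y)|\le N^\sigma\quad\text{or}\quad|q(y)|^2\le N|q'(y)|.
\end{equation}
Choose $A\to\infty$ so slowly that $(A^2N)^\rho=o(|q(t)|)$, and set
\[
T=\lceil(AN)^\sigma\rceil,\qquad R=(A^2N)^\rho,\qquad d=N/R.
\]
Then $T=o(R)$, $R=o(|q(t)|)=o(\lambda)$, $d\ge1/\lambda$ and $d=o(T^{1/\sigma-1})$. The notation $\tq$, $M$, $\Pi_\pm$ refers to this $T$.

Call a quantity \emph{moderate} if it is $O(e^{CN})$ for some $C$, and \emph{negligible} if it is $O(e^{-CN})$ for every $C$. By \eqref{trunc}, $q-\tq$ is negligible in $C^1(\T)$. Hypoellipticity will be used only through the following fact: for any choice of integers $\tau=\tau_\nu$ with $|\tau|\le2T$,
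\begin{equation}\label{apriori}
\begin{gathered}
w=L_j^{-1}e^{i\tau\,\cdot}\ \text{ is moderate in }L^\infty(\T),\\
w-w^R\ \text{ is negligible in }C^1(\T).
\end{gathered}
\end{equation}
Indeed, $\|w\|_\infty\le2\pi e^N$ by \eqref{H}. Hence $\sum_\nu e^{-AN}w\varphi_j$ belongs to $\cS'_{\sigma,\mu}$. Its image under $L$ belongs to $\cS_{\sigma,\mu}$, because $|\tau|^{1/\sigma}+\Lambda_j\le CAN$. So the series belongs to $\cS_{\rho,\mu}$, and $|\widehat w(k)|\le C\exp(AN-\epsilon|k|^{1/\rho})$ with $C,\epsilon>0$ independent of $\nu$ and $k$. Since $R^{1/\rho}=A^2N$, this proves \eqref{apriori}.

\emph{Step 2: the points $y$ and $t$ are separated.} We claim that, along any subsequence and for any real $\xi=\xi_\nu$,
\begin{equation}\label{harnack}
M(\xi,d)/R\to\infty\quad\Longrightarrow\quad M(\xi,d)\le C|\tq(\xi)|.
\end{equation}
Take $\tau=0$ in \eqref{apriori} and put $U=w^R$. Then $(D+\tq)U=1+Z$, where $Z$ is a trigonometric polynomial of degree at most $2R$ which is negligible on $\R$. A trigonometric polynomial $F$ of degree at most $2R$ satisfies $|F(z)|\le e^{2R|\Im z|}\|F\|_\infty$. As $Rd=N$, we see that $U$ is moderate and $Z$ is negligible on $\DD(\xi,d)$.

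Write $M=M(\xi,d)$, and take the annulus of Lemma \ref{doubling} iii) with $r=d$. For $0\le k\le N$, let $m_k$ be the maximum of $|U|$ on $\big||z-\xi|-r'\big|\le\gamma d(1-k/N)$. From $U=(1+Z-DU)/\tq$ and Cauchy's inequality,
\[
m_{k+1}\le\frac2{\gamma M}+\frac R{\gamma^2M}\,m_k.
\]
Since $R/M\to0$ and $m_0$ is moderate, $m_N$ is at most $4/(\gamma M)$ plus a negligible term. As $M=O(\lambda)$, we get $m_N\le5/(\gamma M)$. Cauchy's inequalities on the circle of radius $r'\ge d/2$ now give
\[
|U(\xi)|\le\frac5{\gamma M},\qquad|U'(\xi)|\le\frac{10}{\gamma Md}=\frac{10R}{\gamma MN}\to0.
\]
Thus $\tq(\xi)U(\xi)\to1$, and \eqref{harnack} follows.

For $\xi=t$ we obtain
\begin{equation}\label{att}
M(t,d)\le C|\tq(t)|.
\end{equation}
On the other hand, $M(y,d)=O(R)$. Otherwise, along a subsequence, \eqref{harnack} and Cauchy's inequality would give $|q(y)|/R\to\infty$ and $N|q'(y)|\le CR|q(y)|$. This contradicts both alternatives in \eqref{turning}. Since $\tq$ is periodic and $|\tq(t)|/R\to\infty$, we conclude that
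\begin{equation}\label{sep}
d_0:=\dist(y,t+2\pi\Z)>d.
\end{equation}

\emph{Step 3: a solution of the transposed equation with a spectral gap.} Let $\ell=N/|\tq(t)|$, so that $\ell=o(d)$. By \eqref{att} and Cauchy's inequality,
\[
E(z):=\exp\Big(-i\int_t^{t+\ell z}\tq\Big)=\exp\big(-iN(\vartheta z+o(1))\big),\qquad\vartheta=\frac{\tq(t)}{|\tq(t)|},
\]
uniformly on compact subsets of $\C$.

Let $p$ be a best uniform approximation of $E$ on $[-1,1]$ by polynomials of degree less than $N$, and let $e_0$ be the error. Then $|p|\le2\max_{[-1,1]}|E|\le e^{2N}$ on $[-1,1]$. By Bernstein's inequality, $|p|\le e^{2N}\varrho^N$ on the ellipse $\mathcal E_\varrho=\{(\zeta+\zeta^{-1})/2:|\zeta|=\varrho\}$ for $\varrho>1$. The ellipse $\mathcal E_{20}$ surrounds $\DD(0,9)$, so $\max_{\mathcal E_{20}}|E|\ge e^{8N}$, while $\max_{\mathcal E_{20}}|p|\le e^{5N}$. Hence $\max_{\mathcal E_{20}}|E-p|\ge1$. Also $E-p$ is moderate on $\mathcal E_{400}$. The three circles theorem in $\zeta$, with radii $1$, $20$ and $400$, gives $e_0\ge e^{-CN}$.

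By the Hahn-Banach theorem there is a complex measure $g_0$ on $[t-\ell,t+\ell]$, of total variation one, which annihilates the polynomials of degree less than $N$ and satisfies
\begin{equation}\label{detect}
\Big|\int e^{-i\int_t^{\xi'}q}\,dg_0(\xi')\Big|\ge e^{-CN}.
\end{equation}
Here we have replaced $\tq$ by $q$, at a negligible cost. If $F$ is holomorphic on $\DD(t,d/4)$, subtracting its Taylor polynomial gives $|\int F\,dg_0|\le2(4\ell/d)^N\max|F|$. Therefore
\begin{equation}\label{kill}
F\text{ holomorphic and moderate on }\DD(t,d/4)\ \Longrightarrow\ \int F\,dg_0\text{ negligible}.
\end{equation}

By \eqref{green} and Fubini's theorem, there is $W_0\in L^\infty(\T)$ with $\|W_0\|_\infty\le|\Gamma_j|$ such that
\[
\int_0^{2\pi}W_0(\xi)f(\xi)\,d\xi=\int L_j^{-1}f\,dg_0\qquad\text{for all }f\in C(\T).
\]
If $|\xi-y|\le d/2$ and $|\xi'-t|\le\ell$, then $0<\xi'-\xi<2\pi$ by \eqref{sep}. So for such $\xi$,
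\[
W_0(\xi)=\Gamma_j\,e^{i\int_y^\xi q}\,e^{-i\int_y^tq}\int e^{-i\int_t^{\xi'}q}\,dg_0(\xi').
\]
By \eqref{target}, \eqref{detect} and $|\Gamma_j|\ge1/2$, the number $1/W_0(y)$ is moderate. Put $W=W_0/W_0(y)$ and $g=g_0/W_0(y)$. Then $\|W\|_\infty\ge1$ is moderate, \eqref{kill} holds for $g$, and
\begin{equation}\label{W}
(-D+q)W=g\ \text{ on }\T,\qquad W(\xi)=e^{i\int_y^\xi q}\ \text{ for }|\xi-y|\le d/2.
\end{equation}
With $w$ as in \eqref{apriori}, we have $2\pi\widehat W(-\tau)=\int w^R\,dg+\int(w-w^R)\,dg$. Both terms are negligible, the first one by \eqref{kill}. Choosing $\tau_\nu$ to maximize the modulus of the left side, we find that
\begin{equation}\label{gap}
\max_{|\tau|\le2T}|\widehat W(\tau)|\ \text{ is negligible}.
\end{equation}

\emph{Step 4: positive and negative frequencies.} Let $\eta=\lambda^{-3}/\|W\|_\infty$, and note that $1/\eta$ is moderate. For $\pm\Im\zeta>0$ let $H_\pm(\zeta)=\sum_{\pm\tau>T}\widehat W(\tau)e^{i\tau\zeta}$. Summing a geometric series gives
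\begin{equation}\label{Hbound}
|H_\pm(\zeta)|\le e^{CN-T|\Im\zeta|}\qquad\text{for }\pm\Im\zeta\ge\eta.
\end{equation}
By \eqref{W},
\[
(-D+\tq)H_\pm=\Pi_\pm g+\Pi_\pm\big((\tq-q)W\big)+[\tq,\Pi_\pm]W,
\]
where each term is extended to the half-plane by its Fourier series. The last two terms are negligible for $\pm\Im\zeta\ge\eta$, by \eqref{trunc}, \eqref{comm} and \eqref{gap}. The first term is
\[
\frac1{2\pi}\int\frac{e^{\pm i(T+1)(\zeta-\xi)}}{1-e^{\pm i(\zeta-\xi)}}\,dg(\xi).
\]
Suppose that $\zeta$ belongs to
\[
\Omega_\pm=\{\zeta:\ \pm\Im\zeta\ge\eta,\ \dist(\zeta,t+2\pi\Z)\ge d/2\}.
\]
Then the integrand is holomorphic in $\xi\in\DD(t,d/4)$ and bounded there by $Ce^{(T+1)d/4}/d$, which is moderate. By \eqref{kill},
\begin{equation}\label{Heq}
\varepsilon_0:=\max_\pm\ \sup_{\Omega_\pm}|(-D+\tq)H_\pm|\ \text{ is negligible}.
\end{equation}

Consider the Poisson integral $\sum_\tau\widehat W(\tau)e^{i\tau y-\eta|\tau|}$. By \eqref{W}, $W=1+O(1/\lambda)$ on $|\xi-y|\le\lambda^{-2}$, and the Poisson kernel has mass $O(\eta\lambda^2)$ outside this interval. Hence the integral tends to $1$. By \eqref{gap}, it follows that $H_+(y+i\eta)+H_-(y-i\eta)\to1$. We pass to a subsequence and fix a sign for which
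\begin{equation}\label{third}
|H_\pm(y\pm i\eta)|\ge1/3.
\end{equation}

\emph{Step 5: rescaling at $y$.} Choose $K\to\infty$ so slowly that
\[
K=o(A),\qquad KR=o(|q(t)|),\qquad e^{KN}\varepsilon_0\to0.
\]
Let $r>0$ be the unique solution of
\begin{equation}\label{radius}
r\,\big(T+M(y,r)\big)=KN.
\end{equation}
Then $r\le KN/T=o(T^{1/\sigma-1})$, so Lemma \ref{doubling} applies. Moreover $T+M(y,r)=O(\lambda)$, whence $r\ge1/\lambda$ and $\eta/r\to0$.

We have $d_0>2r$. Otherwise $r\ge d/2$ by \eqref{sep}, and
\[
|\tq(t)|\le M(y,4r)\le C_*(1+KN/r)\le C_*(1+2KR),
\]
contrary to the choice of $K$. Since $d_0-r>d_0/2>d/2$, the convex set $\Omega=\DD(y,r)\cap\{\pm\Im\zeta\ge\eta\}$ is contained in $\Omega_\pm$.

Let $Q(\zeta)=\int_y^\zeta\tq$. On $\Omega$ we have $|Q|\le KN$, so \eqref{Heq} gives $|(e^{-iQ}H_\pm)'|\le e^{KN}\varepsilon_0\to0$. Since $Q(y\pm i\eta)\to0$, \eqref{third} implies $|e^{-iQ}H_\pm|\ge1/4$ throughout $\Omega$. Together with \eqref{Hbound}, this gives
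\begin{equation}\label{half}
\Re(iQ(\zeta))+T|\Im\zeta|\le CN\qquad\text{on }\Omega.
\end{equation}

Set $\Phi(z)=iQ(y+rz)/(KN)$ and $\theta=rT/(KN)$. By \eqref{radius} and Lemma \ref{doubling} i),
\[
\Phi(0)=0,\qquad\theta+\max_{|z|\le1}|\Phi'|=1,\qquad\max_{|z|\le4}|\Phi'|\le2C_*.
\]
Furthermore $\Phi'(0)\to0$. Indeed, the first alternative in \eqref{turning} gives $|\Phi'(0)|\le2N^\sigma/T$. The second gives
\[
|\tq(y)|^2\le N|\tq\,'(y)|+1\le NM(y,r)/r+1\le KN^2/r^2+1,
\]
and so $|\Phi'(0)|^2\le1/K+o(1)$.

By Montel's theorem, along a subsequence $\theta\to\theta_\infty\ge0$ and $\Phi\to\Phi_\infty$ locally uniformly on $|z|<4$. The limits satisfy
\begin{equation}\label{limit}
\Phi_\infty(0)=\Phi_\infty'(0)=0,\qquad\theta_\infty+\max_{|z|\le1}|\Phi_\infty'|=1.
\end{equation}
Dividing \eqref{half} by $KN$, we also get
\[
\Re\Phi_\infty(z)+\theta_\infty|\Im z|\le0\qquad\text{for }|z|<1,\ \pm\Im z>0.
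\]
Letting $z\to0$ along the imaginary axis shows that $\theta_\infty=0$. By \eqref{limit}, we then have $\Phi_\infty(z)=\phi_kz^k+O(z^{k+1})$ with $\phi_k\neq0$ and $k\ge2$. As $z$ ranges over an open half-plane, the argument of $z^k$ ranges over an open interval of length at least $2\pi$. Hence $\Re\Phi_\infty>0$ near $0$ on some ray in that half-plane. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions a) and c) are sufficient by Theorem \ref{suff}, and b) is sufficient by Proposition \ref{nozeros}.

Conversely, let $L$ be $(\sigma,\rho)$-GH. By Proposition \ref{sign} we may assume $b\le0$. If $b\not\equiv0$, Theorem \ref{nec} gives a). If $b\equiv0$ and $a$ has no zeros, Proposition \ref{sign} gives b). Finally let $b\equiv0$ and $a(y)=0$. By Proposition \ref{realzero}, $(\mathrm D_s)$ holds, so \eqref{H} holds and $a\not\equiv0$. If $\rho<s$, Theorem \ref{nec} gives \eqref{star}. Since $\omega(y)=0$ and $B\equiv0$, this forces $a\equiv0$, a contradiction. Therefore $\rho\ge s$, and c) holds.
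\end{proof}

\subsection{The optimal index}\label{sec-cor}

We now make \eqref{star} explicit in two situations. For $\rho<s$ put $\alpha=(s-1)/(s-\rho)\ge1$. Then \eqref{star} is equivalent to
\begin{equation}\label{star2}
|c(t)|^\alpha\le C\big(\omega(y)^{s-1}+B(y,t)\big)\quad\text{for all admissible }(y,t).
\end{equation}

\begin{corollary}\label{finite}
Suppose that $b\not\equiv0$ does not change sign and that $c$ has only zeros $t_i$ of finite orders $p_i$. Let $k_i\in[p_i,\infty]$ be the order of vanishing of $b$ at $t_i$. Then, for $\rho\ge\sigma$, $L$ is $(\sigma,\rho)$-GH if and only if
\[
\rho\ge\rho_*:=\max_i\Big(s-(s-1)\frac{p_i}{k_i+1}\Big),
\]
where $\rho_*=1$ if $c$ has no zeros.
\end{corollary}

\begin{proof}
Since $\rho_*\le s$, we may assume $\rho<s$. Then $\rho\ge\rho_*$ means that $\alpha p_i\ge k_i+1$ for all $i$. Taking $y=t_i$ and $t\to t_i$ in \eqref{star2} shows that this is necessary.

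Conversely, assume these inequalities. Near $t_i$ we have
\[
|c(y)|^2/|c'(y)|\ge C^{-1}|y-t_i|^{p_i+1}\ge C^{-2}|c(y)|^\alpha.
\]
Also $(s-1)/(s-\sigma)\le\alpha$. Hence $|c|^\alpha\le C\omega^{s-1}$ everywhere, and it suffices to prove $|c(t)|^\alpha\le C(|c(y)|^\alpha+B(y,t))$.

Fix a small $\epsilon>0$. The inequality is clear unless $|y-t_i|\le\epsilon$ for some zero $t_i\in\R$. In that case, if $|t-t_i|\le2|y-t_i|$, then $|c(t)|\le C|c(y)|$. Otherwise put $h=\min\{|t-t_i|,2\epsilon\}$. The interval between $y$ and $t$ contains one of the two components of $\{h/2\le|\xi-t_i|\le h\}$. Therefore $|c(t)|^\alpha\le Ch^{\alpha p_i}\le Ch^{k_i+1}\le C'B(y,t)$.
\end{proof}

\begin{corollary}\label{noloss}
Let $1\le\sigma<s$. Then $L$ is $(\sigma,\sigma)$-GH precisely in the following cases:
\begin{itemize}
\item[a)] $b\not\equiv0$ does not change sign, and for some $C>0$ and all admissible $(y,t)$,
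\begin{equation}\label{simple}
|c(t)|\le C\Big(|c(y)|+B(y,t)^{\frac{s-\sigma}{s-1}}\Big);
\end{equation}
\item[b)] $b\equiv0$, $a$ has no zeros, and $a_0$ satisfies $(\mathrm D_\sigma)$.
\end{itemize}
For $\sigma=1$, the inequality in a) holds if and only if $c$ has no zeros.
\end{corollary}

\begin{proof}
For $\rho=\sigma$, \eqref{star} clearly implies \eqref{simple}. We prove the converse. If $\sigma=1$, then \eqref{simple} and Gronwall's inequality show that $c$ has no zeros, since $c\not\equiv0$. For such $c$ both conditions hold trivially.

Let $\sigma>1$, so that $\alpha>1$. It suffices to show that $|c'(y)|\le C|c(y)|^{2-\alpha}$ whenever $c(y)\ne0$, for then $\omega\asymp|c|^{1/(s-\sigma)}$. Assume $b\le0$. Put $h=\epsilon|c(y)|^{\alpha-1}$ and $S=\max_{[y,y+h]}|c|$. By \eqref{simple},
\[
S\le C|c(y)|+C(hS)^{1/\alpha}\le C|c(y)|+C\epsilon^{1/\alpha}S.
\]
So $S\le2C|c(y)|$ for a small fixed $\epsilon$. Take an integer $k\ge2$ with $k(\alpha-1)\ge1$. Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give $h|c'(y)|\le C(S+h^k)\le C'|c(y)|$, as required.
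\end{proof}

\begin{example}[Harmonic oscillator]
Let $P=-\Delta+|x|^2$ and $\mu>1/2$, so that $s=2\mu$. For an integer $l\ge1$, Corollary \ref{finite} gives
\begin{align*}
c(t)&=-i(1-\cos t)^l, & \rho_*&=\frac{2\mu+2l}{2l+1},\\
c(t)&=\sin t-i(1-\cos t)^l, & \rho_*&=\frac{4l\mu+1}{2l+1}.
\end{align*}
Both values lie strictly between $1$ and the value $2\mu$ appearing in \eqref{oldloss}. As $l\to\infty$, the first tends to $1$ and the second to $2\mu$, although the two coefficients have the same imaginary part and the same mean.
\end{example}

\begin{example}[Flat zeros and the adjoint]
Let $1<\sigma<s$ and $\alpha=(s-1)/(s-\sigma)>1$. Consider
\[
\psi(t)=\exp\big(-|\sin(t/2)|^{-1/(\sigma-1)}\big)\in\cG^\sigma(\T).
\]
We have $|(\psi^\alpha)'|\le C\psi$, and so $\psi(t)^\alpha\le\psi(y)^\alpha+C|\int_y^t\psi|$. Hence $c=-i\psi$ satisfies \eqref{simple}. Thus a flat zero may cause no loss at all, while a zero of finite order always gives $\rho_*>1$.

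Now take $0<\theta<1/\alpha$ and a real $\chi\in\cG^\sigma([0,2\pi])$ equal to $0$ near $0$ and to $1$ near $2\pi$. Let $a\in\cG^\sigma(\T)$ be the periodic extension of $\chi\psi^\theta$, and let $c=a-i\psi$. Inequality \eqref{simple} only has to be checked for $y\le t$ both close to $0$. There $0\le a(t)\le a(y)$, so it holds, and $L$ is $(\sigma,\sigma)$-GH.

For the adjoint $L^*=D_t+\overline cP$, the admissible pairs are those with $y\ge t$. Taking $y=0$ and $t\to0^-$ in \eqref{simple} would give $\psi(t)^\theta\le C\psi(t)^{1/\alpha}$, which is false. Hence $L^*$ is not $(\sigma,\sigma)$-GH.
\end{example}

\end{document}
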